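# Identification Over Quantum Measurement Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical identification (ID) capacity is determined for every channel that measures a finite-dimensional quantum system and outputs one of finitely many results. The code states may be entangled across all channel uses. The ID capacity equals the Holevo capacity, also known as the informational power of the measurement. Previously, equality was known for separable code states and for measurements that reduce to classical channels. For a rank-one measurement in dimension $d$, the general upper bounds give $\log d$, whereas the ID capacity is shown to be below one bit whenever the measurement is a 2-design. As a consequence, for every quantum channel, the best ID rate of a receiver who measures blocks of bounded length equals the classical capacity.

## I. Introduction

In the identification problem of Ahlswede and Dueck [1], a receiver does not decode the message. He picks a message of interest and tests whether it was sent. With randomized encoding, the number of messages grows as $2^{2^{nR}}$ in the block length $n$. For a classical memoryless channel, the optimal $R$ is the Shannon capacity [1], [2].

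Löber [3] extended the problem to quantum channels and showed that the classical capacity $C$ is still achievable. Ahlswede and Winter [4] proved that it is optimal when the channel input is classical. For quantum inputs the picture changes: a noiseless qubit channel has ID capacity 2 [5]. Winter's survey [6] names the determination of the ID capacity $C_{ID}$ as the main open problem of the subject.

The problem has remained open even when the channel *output* is classical, that is, when the channel is a measurement. The difficulty lies at the encoder. The converse proofs for classical inputs approximate each code state by a mixture of about $2^{nC}$ product states, and an entangled state has no such decomposition to sample from. Measurements with rank-one elements are a natural test case [6]. For them, a quantum side channel of arbitrarily small rate raises the ID rate to at least $\log d$ [7], however little information the measurement transmits.

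In this paper, we prove that every measurement channel $\mathcal M$ satisfies

$$C_{ID}(\mathcal M)=\chi(\mathcal M),$$

where $\chi$ is the Holevo capacity. The converse has three parts.

1. We do not approximate the output distributions. We dominate them, up to a small defect, by functions of bounded total mass. If the type II error is small enough, only a bounded number of messages can share such a function.
2. We delete a bounded number of coordinates. The conditional law of one coordinate then becomes insensitive to a few further deletions.
3. We describe the remaining distribution by adding $r$ coordinates at a time. Each step multiplies the description length by about $2^{r\chi}$. A spectral argument removes the loss of accuracy, so that it does not accumulate.

Several ideas come from elsewhere. The deletion step mirrors the entropy pigeonhole argument of Raghavendra and Tan [15]. Lemma 6 bounds the number of large eigenvalues of a random walk, in the spirit of Arora, Barak and Steurer [16], by a quantity related to the dual total correlation studied by Austin [17]. Recovering a distribution from its conditional laws through a Dirichlet form is familiar from score matching [18]. Lemma 7 is a version of the online principal component analysis of Karnin and Liberty [14]. We prove all of these statements in the form that we need.

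## II. Definitions and Related Works

### A. Notation

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$. We write $H$ for both the Shannon and the von Neumann entropy, and $\|\cdot\|$ for the Euclidean and operator norms.

Let $\mathcal Y$ be an alphabet of size $q$. For $J\subseteq[n]$ and $z\in\mathcal Y^n$, the *$J$-fiber* of $z$ is

$$F_J(z)=\{z'\in\mathcal Y^n: z'_i=z_i\text{ for all }i\notin J\}.$$

An $\{i\}$-fiber is called a *line* in direction $i$. For a function $f$ and a set $F$, we write $f(F)=\sum_{z\in F}f(z)$. The *defect* of a function $\omega\ge0$ with respect to a distribution $p$ is $\sum_z(p(z)-\omega(z))_+$.

We often use the following elementary fact. If $X$ takes finitely many ordered values and $G(t)$ is its distribution function conditioned on any other random variables, then

$$\Pr\big(G(X)<\alpha\big)\le\alpha. \tag{1}$$

### B. Channel Description

Let $(M_y)_{y\in\mathcal Y}$ be a positive operator-valued measure (POVM) on $\mathbb C^d$, with all $M_y\neq0$. The measurement channel $\mathcal M$ maps a state $\rho$ to the distribution $y\mapsto\operatorname{Tr}\rho M_y$. On $n$ uses, the output distribution is

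$$p(z)=\operatorname{Tr}\rho\,(M_{z_1}\otimes\cdots\otimes M_{z_n}). \tag{2}$$

The classical capacity of $\mathcal M$ equals its Holevo capacity $\chi=\chi(\mathcal M)$ [12], which satisfies [19]

$$\chi=\min_\sigma\max_\rho D(\mathcal M(\rho)\|\sigma).$$

We exclude the trivial case $\chi=0$, so $q\ge2$. Fix a minimizer $\sigma$, which has full support, and define the compact convex set

$$\mathcal K=\{x: D(x\|\sigma)\le\chi\}$$

of distributions on $\mathcal Y$.

### C. Coding

**Definition 1.** An $(n,N,\lambda_1,\lambda_2)$ ID code for $\mathcal M$ consists of states $\rho_m$ on $(\mathbb C^d)^{\otimes n}$ and tests $D_m:\mathcal Y^n\to[0,1]$, for $m\in[N]$. Their output distributions $p_m$ must satisfy

$$\sum_zp_m(z)D_m(z)\ge1-\lambda_1,\qquad \sum_zp_m(z)D_{m'}(z)\le\lambda_2\quad(m'\ne m).$$

The largest such $N$ is denoted by $N(n,\lambda_1,\lambda_2)$. The ID capacity is

$$C_{ID}(\mathcal M)=\inf_{\lambda>0}\liminf_{n\to\infty}\frac1n\log\log N(n,\lambda,\lambda).$$

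This is the standard definition [3], [6]. Since the output is classical, all the tests are jointly measurable. Hence $C_{ID}(\mathcal M)$ is also Löber's *simultaneous* ID capacity.

### D. Related Work

**Theorem 1** (see [3], [6]). *Every quantum channel $\mathcal N$ satisfies $C_{ID}(\mathcal N)\ge C(\mathcal N)$.*

Löber proved a matching converse for simultaneous codes with separable code states. For unrestricted states, Atif, Pradhan and Winter [8] bounded the simultaneous ID capacity by the logarithm of the smaller of the input and output dimensions. Ye, Bergh and Datta [9] found the exact value for the qubit depolarizing channel under complete product measurements, by reduction to a classical channel. Singh developed converse bounds based on Gaussian mean width [10] and proved the following.

**Theorem 2** (see [11]). *Every quantum channel satisfies $C_{ID}(\mathcal N)\le C_E(\mathcal N)$, where $C_E$ is the entanglement-assisted classical capacity.*

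For a POVM with rank-one elements, both this bound and the dimension bound equal $\log d$.

## III. Main Results

### A. Capacity Theorem

**Theorem 3.** *The ID capacity of a measurement channel is*

$$C_{ID}(\mathcal M)=\chi(\mathcal M).$$

*Moreover, for every $\lambda_1<1$ and $\zeta>0$ there is $\lambda_2>0$ such that*

$$\limsup_{n\to\infty}\frac1n\log\log N(n,\lambda_1,\lambda_2)\le\chi(\mathcal M)+\zeta. \tag{3}$$

Now let $\mathcal N$ be any finite-dimensional quantum channel. Suppose that the receiver applies a fixed finite POVM, with measurement channel $\mathcal M$, to successive blocks of $l$ outputs. The sender remains unrestricted.

**Corollary 4.** *The best ID rate of such a receiver is the classical capacity:*

$$\sup_{l,\mathcal M}\frac1l\,C_{ID}(\mathcal M\circ\mathcal N^{\otimes l})=C(\mathcal N).$$

*Proof.* The composition is a measurement channel, so its ID capacity is its Holevo capacity. By data processing, this is at most $lC(\mathcal N)$. For the reverse inequality, let $\mathcal M$ be the decoder of a good transmission code of length $l$ and apply Fano's inequality. ∎

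**Example 1.** Suppose that $M_y=\frac dq|\varphi_y\rangle\langle\varphi_y|$, where the $\varphi_y$ form a projective 2-design. Every output $x=\mathcal M(\rho)$ satisfies

$$q\sum_yx(y)^2=\frac{d\,(1+\operatorname{Tr}\rho^2)}{d+1}\le\frac{2d}{d+1}.$$

Thus $\chi\le\log\frac{2d}{d+1}$, as in [13]. Theorem 3 gives $C_{ID}(\mathcal M)<1$ in every dimension, although $C_E(\mathcal M)=\log d$. For the tetrahedral qubit measurement, $\chi=\log\frac43$ [12], and so $C_{ID}(\mathcal M)=\log\frac43\approx0.415$.

### B. Achievability Proof

The direct part follows from Theorem 1, since $C(\mathcal M)=\chi$.

### C. Converse Proof

A distribution $p$ on $\mathcal Y^n$ is *admissible* if its conditional law on every line of positive probability belongs to $\mathcal K$. Every distribution of the form (2) is admissible. Indeed, the outcomes at the other positions leave some state at position $i$, and that state is measured by $\mathcal M$. Since $\mathcal K$ is convex, marginals of admissible distributions are admissible. This is the only property of the code states that we use.

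Below, $p$ is a *random* distribution with finitely many possible values, and $Z$ has law $p$ given $p$. We say that $p$ is *$(h,\epsilon)$-smooth* if

$$I(Z_i;Z_{J\setminus\{i\}}\mid Z_{J^c},p)\le\epsilon\qquad\text{whenever } i\in J,\ |J|\le2h.$$

**Lemma 5 (Covering).** *For every $\delta\in(0,1)$ there are $h$ and $\epsilon>0$ such that the following holds for all large $n$. Let $p$ be an admissible $(h,\epsilon)$-smooth random distribution on $\mathcal Y^n$. Then there is a family $\mathcal F$ of nonnegative functions, each of total mass at most $32/\delta^2$, such that*

$$\log|\mathcal F|\le2^{n(\chi+8\delta\log q)},\qquad \mathbb E\min_{\omega\in\mathcal F}\sum_z(p(z)-\omega(z))_+\le\delta.$$

The lemma is proved in Section IV. We now deduce (3), which also gives $C_{ID}\le\chi$.

Put $\kappa=1-\lambda_1$. Choose $\delta\le\kappa/8$ with $8\delta\log q\le\zeta$, and take $h,\epsilon$ from Lemma 5. Define

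$$g_0=2h\Big\lceil\frac{\log q}{\epsilon}\Big\rceil,\quad \Lambda=\frac{32q^{g_0}}{\delta^2},\quad L_0=\Big\lfloor\frac{2\Lambda}\kappa\Big\rfloor+1,\quad \lambda_2=\frac{\kappa}{4L_0}.$$

These constants do not depend on $n$. Consider an $(n,N,\lambda_1,\lambda_2)$ code.

*Deleting coordinates.* Choose $m$ uniformly and permute the coordinates of $p_m$ uniformly at random. Call the result $p'$, and let $Z\sim p'$. The numbers

$$H_a=H(Z_1\mid Z_{a+2},\dots,Z_n,p')$$

are nondecreasing in $a$ and lie in $[0,\log q]$. Hence $H_{g+2h}-H_g\le\epsilon$ for some $g\le g_0$.

Let $p$ be the marginal of $p'$ on the first $n-g$ coordinates. By symmetry, the mutual information in the definition of smoothness equals $H_{g+|J|-1}-H_g$. Thus $p$ is $(h,\epsilon)$-smooth, and Lemma 5 provides a family $\mathcal F$.

Fix a permutation for which the average defect over $m$ is at most $\delta$. At least $N/2$ messages then have defect at most $2\delta\le\kappa/4$ with respect to some $\omega\in\mathcal F$. Regard $\omega$ as a function on $\mathcal Y^n$ that ignores the deleted coordinates. Its mass is at most $\Lambda$. Its defect with respect to $p_m$ is still at most $\kappa/4$, because $\sum_j(a_j-c)_+\le(\sum_ja_j-c)_+$ for $a_j,c\ge0$.

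*Counting messages.* Suppose that $L_0$ of these messages share one function $\omega$. For each of them put $E_m=D_m\prod_{m'\ne m}(1-D_{m'})$, where the product runs over the other $L_0-1$ messages. Then $\sum_mE_m\le1$, and

$$\frac{3\kappa}4=\kappa-L_0\lambda_2\le\sum_zp_m(z)E_m(z)\le\frac\kappa4+\sum_z\omega(z)E_m(z).$$

Summing over $m$ gives $L_0\kappa/2\le\Lambda$, a contradiction. Therefore $N\le2L_0|\mathcal F|$, which proves (3). ∎

## IV. Proof of the Covering Lemma

### A. Auxiliary Lemmas

The following three lemmas are proved in the appendices. The first explains why $\chi$ controls the description length.

**Lemma 6.** *For every $\delta>0$ there is $\theta\in(0,1)$ with the following property. Assign an arbitrary $x_\ell\in\mathcal K$ to each line $\ell$ of $\mathcal Y^k$. Let $P_i$ be the orthogonal projection on $\mathbb R^{\mathcal Y^k}$ that projects onto $\sqrt{x_\ell}$ on each line $\ell$ in direction $i$. Then $Q=\frac1k\sum_iP_i$ has at most $2^{k(\chi+\delta)}$ eigenvalues in $[1-\theta,1]$.*

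The second gives a low-rank approximation of a matrix whose rows are revealed one at a time.

**Lemma 7** (see also [14]). *Let $K$ be a real matrix with $\|K\|\le1$ and at most $m_0$ singular values above $\eta>0$. There is a deterministic rule, depending only on $\eta$, that reads the rows in any given order and maintains a growing orthonormal list of vectors. After reading a row $K_z$, it outputs a row $K'_z$ in the span of the current list. The list never has more than $m_0/\eta^2$ vectors, and $\|K-K'\|\le2\eta$.*

The third shows that the conditional laws of a smooth distribution can be read from any function that has enough mass on a fiber and bounded mass overall.

**Lemma 8.** *For all $\alpha,\gamma,\Gamma>0$ there are $h$ and $\epsilon>0$ with the following property. Let $p$ be $(h,\epsilon)$-smooth, and let $S\subseteq[n]$ with $|S|\ge2h$. Let $0\le g_0\le\dots\le g_{t^*}$ be functions determined by $p$, with $\mathbb E\|g_{t^*}\|_1\le\Gamma$.*

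*Independently of $(p,Z)$, choose $l$ uniformly in $\{h+1,\dots,2h\}$, a uniform $l$-subset $R$ of $S$, and a uniform $i\in R$. Put $F=F_R(Z)$. Let $\hat x_t$ be the law of coordinate $i$ under the normalized restriction of $g_t$ to $F$. Let $x$ be the conditional law of $p$ on the line $F_{\{i\}}(Z)$. Then, with $\max\emptyset=0$,*

$$\mathbb E\max\big\{\|\hat x_t-x\|_1: g_t(F)\ge\gamma\,p(F)\big\}\le4\alpha.$$

### B. The Refinement Step

The next lemma replaces a dominating function of large mass $\Gamma$ by one of mass at most 4. It does so for an increasing sequence of functions, and without delaying the time at which a typical point becomes dominated.

**Lemma 9.** *For $\delta>0$, $\eta\in(0,1/7]$ and $\Gamma\ge1$, there are $h$, $\epsilon>0$ and $C_0$ such that the following holds for all large $n$. Let $p$ be admissible and $(h,\epsilon)$-smooth, and let $S\subseteq[n]$ have size $k\ge2h$. Let $0\le f_0\le\dots\le f_{t^*}$ be determined by $p$, with $f_{t^*}\ge p$ and $\mathbb E\|f_{t^*}\|_1\le\Gamma$. Put*

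$$U(z)=\min\{t:f_t(z)\ge p(z)\}.$$

*Then there are functions $0\le w_0\le\dots\le w_{t^*}$ and, for each $S$-fiber, an advice string of at most $C_0n^22^{k(\chi+\delta)}$ bits, all determined by $p$, such that:*

1. *On each $S$-fiber, $w_t$ is determined by the advice string and the restrictions of $f_0,\dots,f_t$ to that fiber.*
2. *$\mathbb E\|w_{t^*}\|_1\le4$.*
3. *$\mathbb E\sum_z\big(p(z)-w_{U(z)}(z)\big)_+\le22\eta$.*

*Proof.* Take $\theta$ from Lemma 6, choose an integer $L$ with $(1-\theta)^L\le\eta$, and put $\alpha=\eta^4/(13L)$. Choose an integer $b$ so large that

$$\frac{2(2\log q+1)}b\le\alpha,\qquad \frac{\alpha q^{-L}}{b}\ge2^{-b}. \tag{4}$$

Take $h,\epsilon$ from Lemma 8 with parameters $\alpha$, $\gamma=\alpha2^{-2b}/q$ and $L\Gamma$. All lines in this proof have directions in $S$.

**Scales.** For an integer $a$, define

$$p_a(z)=\frac{p(z)}b\,\mathbf 1\big\{2^{-2b}p(z)<2^a\le2^{-b}p(z)\big\},\qquad u_a=\sqrt{p_a}.$$

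Then $\sum_ap_a=p$. Let $(Z,A)$ have law $p_a(z)$ given $p$. Write $x_\ell$ and $x_{a,\ell}$ for the conditional laws of $p$ and $p_a$ on a line $\ell$.

Let $\phi_y$ be the law of $A$ at the point of $\ell$ with letter $y$. It is uniform on $b$ consecutive integers, and

$$\|\phi_y-\phi_{y'}\|_1\le\frac2b\big(|\log x_\ell(y)-\log x_\ell(y')|+1\big).$$

Given that $Z\in\ell$, the mean of $\|x_{A,\ell}-x_\ell\|_1$ is at most $\sum_{y,y'}x_\ell(y)x_\ell(y')\|\phi_y-\phi_{y'}\|_1$. Since $H(x_\ell)\le\log q$, (4) gives, for the line $\ell$ through $Z$ in any direction,

$$\mathbb E\|x_{A,\ell}-x_\ell\|_1\le\alpha. \tag{5}$$

**Predicting the conditional laws.** Let $\Theta$ be the symmetric Markov kernel that picks a uniform $i\in S$ and replaces $z_i$ by a uniform letter. Put $g_t=\sum_{j=0}^{L-1}\Theta^jf_t$, so that $\mathbb E\|g_{t^*}\|_1\le L\Gamma$.

We say that a line $\ell$ *freezes* at scale $a$ at the first time $\tau_a(\ell)$ at which $g_t(\ell)\ge2^a$. Every line with $p_a(\ell)>0$ freezes, because $g_{t^*}\ge p$.

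Choose $R,i$ as in Lemma 8. Let $F=F_R(Z)$, $\ell=F_{\{i\}}(Z)$ and $\tau=\tau_A(\ell)$. If $p_a(z)>0$ and the line $\ell'$ through $z$ is frozen at scale $a$ by time $t$, then $p(z)\le2^{2b}g_t(\ell')$. Summing over $z\in F$ gives

$$p(F)\Pr(\tau\le t\mid p,R,i,F)\le q\,2^{2b}g_t(F).$$

By (1), $g_\tau(F)\ge\gamma p(F)$ with probability at least $1-\alpha$. Lemma 8 now gives $\mathbb E\|\hat x_\tau-x_\ell\|_1\le6\alpha$. We fix, for each $i\in S$, a nonrandom set $R_i\ni i$ so that this bound holds with $R=R_i$ and $i$ uniform in $S$.

When a line $\ell$ in direction $i$ freezes at scale $a$, compute the law of coordinate $i$ under $g_{\tau_a(\ell)}$ on the $R_i$-fiber containing $\ell$. Let $\tilde x_{a,\ell}$ be an $\ell_1$-nearest point of $\mathcal K$, with ties broken by a fixed rule. If $\ell$ never freezes, put $\tilde x_{a,\ell}=\sigma$.

As $x_\ell\in\mathcal K$, passing to a nearest point at most doubles the error. Together with (5), this gives, for the line through $Z$ in a uniform direction,

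$$\mathbb E\|\tilde x_{A,\ell}-x_{A,\ell}\|_1\le13\alpha. \tag{6}$$

Let $Q_a$ be the operator of Lemma 6 built from the $\tilde x_{a,\ell}$ on each $S$-fiber. For distributions $x,x'$ we have $1-\langle\sqrt x,\sqrt{x'}\rangle^2\le\|x-x'\|_1$. For $\lambda\in[0,1]$ we have $(1-\lambda^L)^2\le L(1-\lambda)$. Hence

$$\mathbb E\sum_a\|u_a-Q_a^Lu_a\|^2\le L\,\mathbb E\sum_a\langle u_a,(1-Q_a)u_a\rangle\le13L\alpha=\eta^4. \tag{7}$$

**Rows that are known in time.** The *predicted walk* at scale $a$ picks a uniform direction and redraws that coordinate from $\tilde x_{a,\ell}$. A path $\xi$ of $L$ steps records both the directions and the points visited. Let $P_a(\xi)$ be its probability given its starting point, and let $\xi^*$ be the reversed path. Then

$$Q_a^L(z,z')=\sum_{\xi:z\to z'}\sqrt{P_a(\xi)P_a(\xi^*)}. \tag{8}$$

Let $t_a(z)$ be the first time at which the paths from $z$ that use only frozen lines have total probability at least $1-\eta^2$. Put $G_a=\{z:t_a(z)<\infty\}$.

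For $z\in G_a$, define row $z$ of a matrix $K_a$ by keeping in (8) only the paths whose lines are frozen by time $t_a(z)$. The other rows are zero. Row $z$ is thus known at time $t_a(z)$. Since $0\le K_a\le Q_a^L$ entrywise, $\|K_a\|\le1$.

The omitted paths starting at any $z\in G_a$ have total probability at most $\eta^2$. Also, $P_a(\xi^*)$ sums to one over the paths with a given endpoint. The Cauchy–Schwarz inequality therefore gives

$$\|\mathbf 1_{G_a}Q_a^L-K_a\|\le\eta. \tag{9}$$

We claim that

$$\Pr\big(t_A(Z)>U(Z)\big)\le\eta. \tag{10}$$

Consider the *true walk* $Z_0=Z,Z_1,\dots,Z_L$, which redraws coordinates from $x_{A,\ell}$. Each pair $(Z_j,A)$ has the same joint law with $p$ as $(Z,A)$. The transition probabilities are at most $q$ times those of $\Theta$, and $f_t\ge p_a\mathbf 1\{U\le t\}$. Hence, for $j<L$,

$$g_t(z')\ge q^{-L}p_a(z')\Pr\big(U(Z_0)\le t\mid p,\ A=a,\ Z_j=z'\big).$$

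By (1) and (4), with probability at least $1-\alpha$,

$$g_{U(Z_0)}(Z_j)\ge\alpha q^{-L}p(Z_j)/b\ge2^{-b}p(Z_j)\ge2^A.$$

In that case, every line through $Z_j$ is frozen at scale $A$ by time $U(Z_0)$.

By (6), the true and predicted walks can be coupled so that they differ with probability at most $7L\alpha$. The predicted walk therefore uses a line that is not frozen by time $U(Z)$ with probability at most $8L\alpha$. Markov's inequality bounds the left side of (10) by $8L\alpha/\eta^2\le\eta$.

**Compression.** By Lemma 6 and (9), the block of $K_a$ on each $S$-fiber has at most $2^{k(\chi+\delta)}$ singular values above $2\eta$. Apply Lemma 7 to this block with parameter $2\eta$, reading the rows in order of increasing $t_a(z)$ and breaking ties by a fixed order. This gives a matrix $K'_a$ with $\|K_a-K'_a\|\le4\eta$. By (7) and (9),

$$\Big(\mathbb E\sum_a\|\mathbf 1_{G_a}u_a-K'_au_a\|^2\Big)^{1/2}\le\eta^2+5\eta\le6\eta.$$

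Retain only the $O(n)$ scales with $(2q)^{-n}2^{-2b}\le2^a\le1$. The other $p_a$ have total mass at most $2^{-n}$. For each retained scale, the advice string lists the numbers $\langle e,u_a\rangle$, rounded to precision $q^{-2n}$, where $e$ runs through the orthonormal list of that fiber. It has the stated length.

Let $\hat u_a$ be the value of $K'_au_a$ computed from the rounded numbers, with $\hat u_a=0$ for the other scales. The total squared rounding error is $O(nq^{-3n})$. Thus, for large $n$, the bound above holds for $\hat u_a$ with $7\eta$ in place of $6\eta$. By Cauchy–Schwarz,

$$\mathbb E\sum_a\|\hat u_a^2-\mathbf 1_{G_a}p_a\|_1\le7\eta(2+7\eta)\le21\eta. \tag{11}$$

Finally, define

$$w_t(z)=\sum_a\hat u_a(z)^2\,\mathbf 1\{t_a(z)\le t\}.$$

Row $z$ of $K'_a$ uses only list vectors that are known at time $t_a(z)$, which proves Property 1. Property 2 follows from (11), and Property 3 follows from (10) and (11). ∎

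### C. The Recursive Description

We now prove Lemma 5. Different parts of $p$ may need descriptions of different lengths. We therefore keep a sequence of descriptions, indexed by a budget $s$, and control the sum of their defects.

**Parameters.** Put $\eta=\delta^2/32$. Choose $r$ so large that $r\delta\ge2$, $\exp(-2^{r\delta})\le\eta$, and every admissible $\pi$ on $\mathcal Y^r$ satisfies

$$\pi(\mathcal D)\ge\eta/2\quad\Longrightarrow\quad\sigma^{\otimes r}(\mathcal D)\ge2^{-r(\chi+\delta)}. \tag{12}$$

To see that this is possible, expand $\log(\pi/\sigma^{\otimes r})$ by the chain rule. Under $\pi$, the $r$ terms have conditional means at most $\chi$ and bounded conditional variances. By Chebyshev's inequality, their sum exceeds $r(\chi+\delta/2)$ with probability at most $\eta/4$ when $r$ is large. Then $\sigma^{\otimes r}(\mathcal D)\ge\frac\eta42^{-r(\chi+\delta/2)}$, which gives (12).

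Put

$$c=\lceil r\log q\rceil,\qquad \gamma=\eta q^{-r}/2,\qquad \Gamma=q^r/(\gamma\eta)+1,$$

and take $h,\epsilon$ from Lemma 9. Write $n=k_0+j^*r$ with $2h\le k_0<2h+r$. Let $S_j=[k_0+jr]$ and $s^*=(j^*+1)c$.

**The induction hypothesis.** At stage $j$, for each $S_j$-fiber $G$ and each $s\in\{0,\dots,s^*\}$, we construct a description $W_{j,s}(G)$. It is a function of $p$, it determines the descriptions of $G$ with smaller budgets, and it has at most $2^{\beta_j+s}$ bits, where

$$\beta_j=2\delta n+jr(\chi+3\delta).$$

For $v\in[0,1)$, define the posterior probability

$$\mu_{j,s}(z,v)=\Pr\big(p(z)>v\mid W_{j,s}(F_{S_j}(z))\big).$$

Given $(p,Z)$, let $V$ be uniform on $[0,p(Z))$. We measure the quality of the descriptions by

$$\Delta_{j,s}=\sum_z\int_0^1\mathbb E\min\{\mu_{j,s}(z,v),\eta\}\,dv=\mathbb E\min\Big\{1,\frac{\eta}{\mu_{j,s}(Z,V)}\Big\}.$$

By concavity, adding information to a description cannot increase this quantity. Moreover, $\Pr(\mu_{j,s}(Z,V)<\eta)\le\Delta_{j,s}$. We maintain the bounds

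$$\Delta_{j,s}\le2\eta\ \text{ for }s\ge jc,\qquad \sum_{s=0}^{s^*}\Delta_{j,s}\le2\eta(s^*+1)+30\eta cj. \tag{13}$$

At stage 0, let $W_{0,s}(G)$ list the integers $\lfloor(2q)^np(z)\rfloor$ for $z\in G$. This takes $O(n)$ bits. We have $\mu_{0,s}(Z,V)=1$ except with probability $2^{-n}$, so (13) holds for large $n$.

**Sampling the new coordinates.** Suppose that stage $j<j^*$ is complete, and put $B=S_{j+1}\setminus S_j$. Define

$$T=\min\{s:\mu_{j,s}(Z,V)\ge\eta\},$$

with $T=\infty$ if there is no such $s$. By (13),

$$\Pr(T>s^*-c)\le2\eta. \tag{14}$$

Let $\omega_s(z)$ be the Lebesgue measure of $\{v:\max_{s'\le s}\mu_{j,s'}(z,v)\ge\eta\}$. For fixed $(z,v)$, the sequence $\mu_{j,s}(z,v)$ is a martingale in $s$. Doob's maximal inequality gives the first of the following bounds, and the definition of $T$ gives the second:

$$\mathbb E\|\omega_{s^*}\|_1\le1/\eta,\qquad \omega_s(z)\ge p(z)\Pr(T\le s\mid p,Z=z). \tag{15}$$

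For a set $\mathcal C\subseteq\mathcal Y^B$, define

$$f_s(z)=\frac1\gamma\sum_{z'\in F_B(z):\ z'_B\in\mathcal C}\omega_s(z')\quad(s\le s^*),\qquad f_{s^*+1}=f_{s^*}+p.$$

These functions satisfy the hypotheses of Lemma 9 with $t^*=s^*+1$. Let $U$ be as in that lemma. We claim that some $\mathcal C$ of size at most $\lceil2^{r(\chi+2\delta)}\rceil$ satisfies

$$\Pr(U(Z)>T)\le2\eta. \tag{16}$$

Condition on $p$ and $F=F_B(Z)$. Let $\tau$ be the least value in $\{0,\dots,s^*,\infty\}$ with $\Pr(T\le\tau\mid p,F)\ge\eta$. Then $\Pr(T<\tau)\le\eta$. Define

$$\mathcal D=\{y\in\mathcal Y^B:\Pr(Z_B=y,\ T\le\tau\mid p,F)\ge\gamma\}.$$

The conditional law of $Z_B$ is admissible, and it gives $\mathcal D$ probability at least $\eta-q^r\gamma=\eta/2$.

Draw $\lceil2^{r(\chi+2\delta)}\rceil$ independent words from $\sigma^{\otimes r}$ to form $\mathcal C$. By (12), $\mathcal C$ misses $\mathcal D$ with probability at most $\exp(-2^{r\delta})\le\eta$. Fix a nonrandom $\mathcal C$ for which this bound holds on average over $(p,F)$.

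If $\mathcal C$ meets $\mathcal D$ and $\tau<\infty$, then (15) gives $f_\tau(Z)\ge p(F)\ge p(Z)$, so $U(Z)\le\tau$. The same conclusion is trivial when $\tau=\infty$. This proves (16).

**The new descriptions.** Apply Lemma 9 with $S=S_j$ to obtain the functions $w_s$ and the advice strings. An $S_{j+1}$-fiber $G$ is a union of $q^r$ $S_j$-fibers $G'$. Let $W_{j+1,s}(G)$ consist of:

1. $W_{j,s-c}(G')$ for every $G'\subset G$, if $s\ge c$;
2. $W_{j,s}(G')$ for those $G'\subset G$ whose $B$-coordinates lie in $\mathcal C$;
3. the advice strings of all $G'\subset G$.

The first part has at most $2^{\beta_j+s}$ bits, and the third has at most $2^{\beta_j}$ bits for large $n$. The total is therefore at most

$$(|\mathcal C|+2)2^{\beta_j+s}\le2^{\beta_{j+1}+s}.$$

The first part ensures the first bound in (13). The second and third parts determine $w_0,\dots,w_s$ on $G$.

**Analysis of the defects.** The first part alone shifts the budgets by $c$, and could increase the sum in (13) by $c$. We show that the other parts recover almost all of this loss. With $w_s=0$ for $s<0$, define

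$$\mathcal A_s=\{(z,v):w_{s-c}(z)\le v<w_s(z)\},\qquad 0\le s\le s^*.$$

Write $|\mathcal A_s|$ for its measure, counting in $z$ and Lebesgue in $v$. By telescoping and Lemma 9, $\sum_s\mathbb E|\mathcal A_s|\le4c$.

Fix $(z,v)$ and $s\ge c$, and abbreviate $\mu=\mu_{j,s-c}(z,v)$ and $\mu'=\mu_{j+1,s}(z,v)$. Let $\mathbf 1_{\mathcal A}$ indicate that $(z,v)\in\mathcal A_s$. We have

$$\min\{\mu',\eta\}\le\eta\,\mathbf 1\{\mu\ge\eta\}+\mathbf 1\{\mu<\eta\}\,\mu'(1-\mathbf 1_{\mathcal A})+\eta\mathbf 1_{\mathcal A}.$$

Both $\mu$ and $\mathbf 1_{\mathcal A}$ are determined by the new description. Taking expectations and integrating gives

$$\Delta_{j+1,s}\le\Delta_{j,s-c}-\Pr\big((Z,V)\in\mathcal A_s,\ s-c<T\big)+\eta\,\mathbb E|\mathcal A_s|, \tag{17}$$

since $s-c<T$ implies $\mu_{j,s-c}(Z,V)<\eta$. For $s<c$, the inequality $\min\{\mu',\eta\}\le\mu'(1-\mathbf 1_{\mathcal A})+\eta\mathbf 1_{\mathcal A}$ gives (17) with $\Delta_{j,s-c}$ replaced by 1.

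By (14), (16) and Property 3 of Lemma 9, the event

$$U(Z)\le T\le s^*-c,\qquad V<w_{U(Z)}(Z)$$

has probability at least $1-26\eta$. On this event, $t_0=\min\{t:V<w_t(Z)\}$ is at most $T$. Each of the $c$ budgets $s=t_0,\dots,t_0+c-1$ then satisfies $(Z,V)\in\mathcal A_s$ and $s-c<T$. Summing (17) yields

$$\sum_s\Delta_{j+1,s}\le c+\sum_s\Delta_{j,s}-c(1-26\eta)+4\eta c=\sum_s\Delta_{j,s}+30\eta c.$$

This completes the induction.

**Conclusion.** At stage $j^*$ there is a single fiber, and (13) gives $\sum_s\Delta_{j^*,s}\le\delta^2(s^*+1)$. The summands are nonincreasing. Hence $\Delta_{j^*,s}\le\delta$ for $s=\lfloor\delta(s^*+1)\rfloor$.

Let $\omega(z)$ be the measure of $\{v:\mu_{j^*,s}(z,v)\ge\eta\}$. This function is determined by $W_{j^*,s}$. Its mass is at most $1/\eta=32/\delta^2$, because $\sum_z\int\mu_{j^*,s}(z,v)\,dv=1$. Since $\mu_{j^*,s}$ is nonincreasing in $v$,

$$\mathbb E\sum_z(p(z)-\omega(z))_+=\Pr\big(\mu_{j^*,s}(Z,V)<\eta\big)\le\delta.$$

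Let $\mathcal F$ be the set of possible functions $\omega$. For large $n$ we have $s^*+1\le3n\log q$, so $\beta_{j^*}+s\le n(\chi+8\delta\log q)$. This proves Lemma 5, and with it Theorem 3. ∎

## V. Summary and Discussion

We have shown that the ID capacity of every finite measurement channel equals its Holevo capacity. Entanglement between channel uses therefore does not increase the ID capacity of a measurement. Together with the theorem of Ahlswede and Winter [4], this determines the ID capacity of every finite-dimensional channel whose input or output is classical.

Winter [6] had raised the possibility that $C_{ID}\ge C_E$ always holds, and Singh [11] disproved it. Example 1 shows that the difference $C_E-C_{ID}$ can be arbitrarily large.

The type II error in (3) depends on the rate gap $\zeta$, so Theorem 3 is not a strong converse. Our proof also relies on the classical coordinates of the output. It does not cover entanglement-breaking channels with noncommuting outputs, or simultaneous codes that measure all $n$ outputs collectively. Corollary 4 shows that any simultaneous code beating the classical capacity would need more than a fixed measurement repeated on blocks.

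## Appendix A: Proof of Lemma 6

For a density matrix $\tau$ on $\mathbb C^{\mathcal Y}$, put

$$\psi(\tau)=D(\operatorname{diag}\tau\|\sigma)+H(\tau).$$

This function is continuous. It is at most $\chi$ when $\tau$ is the projection onto $\sqrt x$ with $x\in\mathcal K$. By compactness, there is $c_0\ge\delta$ such that

$$\psi(\tau)\le\chi+\delta/2+c_0\big(1-\langle\sqrt x,\tau\sqrt x\rangle\big) \tag{18}$$

for all $\tau$ and all $x\in\mathcal K$. Set $\theta=\delta/(2c_0)$.

Let $\rho$ be the maximally mixed state on the span of the eigenvectors of $Q$ with eigenvalue at least $1-\theta$; if this span is zero, there is nothing to prove. Let $\pi$ be the diagonal of $\rho$. Write $\mathcal E_J$ for dephasing of the coordinates in $J$. By telescoping and then data processing,

$$H(\pi)-H(\rho)=\sum_iD\big(\mathcal E_{[i-1]}\rho\,\|\,\mathcal E_{[i]}\rho\big)\ge\sum_iD\big(\mathcal E_{[k]\setminus\{i\}}\rho\,\|\,\mathcal E_{[k]}\rho\big).$$

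Let $\rho_\ell$ be the normalized block of $\rho$ on a line $\ell$. The last sum equals $\sum_\ell\pi(\ell)[H(\operatorname{diag}\rho_\ell)-H(\rho_\ell)]$, taken over the lines in all directions. Also $H(\pi)\le-\sum_z\pi(z)\log\sigma^{\otimes k}(z)$. Combining these facts with (18),

$$H(\rho)\le\sum_\ell\pi(\ell)\psi(\rho_\ell)\le k\big(\chi+\delta/2+c_0\operatorname{Tr}\rho(1-Q)\big)\le k(\chi+\delta).$$

The dimension of the span is $2^{H(\rho)}$. ∎

## Appendix B: Proof of Lemma 7

Put $m=\lceil\eta^{-2}\rceil$. Replace each row $K_z$ by $m$ copies of $K_z/\sqrt m$, each of squared norm at most $\eta^2$. Start with an empty list and the matrix $\Sigma=0$.

For each copy $x$, let $r$ be its component orthogonal to the current list, and add $rr^{\mathsf T}$ to $\Sigma$. Then append to the list an orthonormal set of eigenvectors of $\Sigma$, orthogonal to the current list, spanning all directions there with eigenvalue at least $2\eta^2$. Let $K'_z$ be the average of the $m$ projections of $K_z$ onto the spans of the lists used for its copies.

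Later residuals are orthogonal to a listed vector, so that vector remains an eigenvector with the same eigenvalue. On the orthogonal complement of the list, the eigenvalues are below $2\eta^2$ before each update. Thus $\|\Sigma\|\le3\eta^2$ at all times. Since $K_z-K'_z$ is $m^{-1/2}$ times the sum of its $m$ residuals, Cauchy–Schwarz gives

$$\|(K-K')u\|^2\le\langle u,\Sigma u\rangle\le3\eta^2\|u\|^2.$$

When a vector $e$ is appended, $\langle r,e\rangle=\langle x,e\rangle$ for all copies processed so far. Hence $\|Ke\|^2\ge2\eta^2$. For a list of length $m_1$, Ky Fan's inequality gives

$$2\eta^2m_1\le\sum_e\|Ke\|^2\le m_0+\eta^2m_1,$$

so $m_1\le m_0/\eta^2$. ∎

## Appendix C: Proof of Lemma 8

Put $Y=g_{t^*}(F)/p(F)$, so that $\mathbb EY\le\Gamma$. Let $\pi$ and $\nu$ be the normalized restrictions of $p$ and $g_{t^*}$ to $F$, with $\nu$ arbitrary if $Y=0$. Subscripts denote marginals, and $(i,i')$ is a uniform pair of distinct elements of $R$. Smoothness and Pinsker's inequality give

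$$\mathbb E\|x-\pi_i\|_1\le\sqrt{2\epsilon},\qquad\mathbb E\|\pi_{ii'}-\pi_i\otimes\pi_{i'}\|_1\le\sqrt{2\epsilon}. \tag{19}$$

*Pair marginals.* Let $a_l$ be the mean of $\sqrt Y$ when $|R|=l$, so that $0\le a_l\le\sqrt\Gamma$. If $i,i'$ are removed from $R$, the conditional mean of the new value of $\sqrt Y$ is

$$\sqrt Y\,\langle\sqrt{\nu_{ii'}},\sqrt{\pi_{ii'}}\rangle\le\sqrt Y\Big(1-\tfrac18\|\nu_{ii'}-\pi_{ii'}\|_1^2\Big).$$

Averaging $a_l-a_{l-2}$ over $h<l\le2h$ therefore gives

$$\mathbb E\big[\sqrt Y\,\|\nu_{ii'}-\pi_{ii'}\|_1^2\big]\le16\sqrt\Gamma/h.$$

Let $\Xi$ be $1/h$ plus the average of $\|\nu_{ii'}-\pi_i\otimes\pi_{i'}\|_1$ over the pairs in $R$. With (19), we obtain

$$\mathbb E\big[\Xi\,\mathbf 1\{Y\ge\gamma\}\big]\le\frac1h+\frac{4(\Gamma/\gamma)^{1/4}}{\sqrt h}+\sqrt{2\epsilon}. \tag{20}$$

*One dominated measure.* Fix $p,R,F$. For a measure $0\le\nu'\le Y\nu$ on $F$, put

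$$d_i(\nu')=\big\|\nu'_i-\nu'(F)\,\pi_i\big\|_1.$$

There are functions $\varphi_i:\mathcal Y\to[-2,2]$ of zero $\pi_i$-mean with $d_i(\nu')=\sum_z\nu'(z)\varphi_i(z_i)$. Put $\varphi(z)=\frac1l\sum_{i\in R}\varphi_i(z_i)$. Expanding the square gives $\sum_z\nu(z)\varphi(z)^2\le4\Xi$. Hence

$$\frac1l\sum_{i\in R}d_i(\nu')\le Y\sum_z\nu(z)|\varphi(z)|\le2Y\sqrt\Xi.$$

*All times at once.* The measures $\nu^{(t)}=g_t|_F/p(F)$ increase with $t$ and are dominated by $Y\nu$. Divide $[0,Y]$ into $m=\lceil\Xi^{-1/4}\rceil$ equal intervals. Two of these measures whose masses lie in the same interval differ by at most $Y/m$ in $\ell_1$. Taking one representative from each occupied interval, and using $\Xi\le3$, we get

$$\frac1l\sum_{i\in R}\max_td_i(\nu^{(t)})\le\frac{2Y}m+2mY\sqrt\Xi\le6Y\,\Xi^{1/4}.$$

If $g_t(F)\ge\gamma p(F)$, then $Y\ge\gamma$ and $\|\hat x_t-\pi_i\|_1\le d_i(\nu^{(t)})/\gamma$. The event $Y>\Gamma/\alpha$ has probability at most $\alpha$. The expectation in the lemma is therefore at most

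$$2\alpha+\frac{6\Gamma}{\alpha\gamma}\Big(\mathbb E\big[\Xi\,\mathbf 1\{Y\ge\gamma\}\big]\Big)^{1/4}+\sqrt{2\epsilon}.$$

By (20), this is at most $4\alpha$ when $h$ is large and $\epsilon$ is small. ∎
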